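# Induced Minor Free Graphs: Isomorphism without Large Bicliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmonte, Otachi and Schweitzer showed that Graph Isomorphism is GI-complete on $H$-induced-minor-free graphs unless $H$ is complete or is one of finitely many small graphs. We show that all of this hardness depends on large complete bipartite subgraphs. For every graph $H$ and every $t$, the problem is solvable in polynomial time on $H$-induced-minor-free graphs with no $K_{t,t}$ subgraph. It suffices to exclude the induced subdivisions of $H$, so the result also extends the theorem of Grohe and Marx on excluded topological minors. We derive two dichotomies for finite families of forbidden graphs.

## 1 Introduction

No polynomial-time algorithm is known for Graph Isomorphism. Babai [Bab] gave a quasipolynomial one, and a recent preprint [HJ] announces the bound $n^{O(\log n)}$. It is therefore natural to ask on which graph classes the problem is polynomial-time solvable, and on which it is GI-complete, that is, as hard as in general.

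*Related work.* Polynomial-time algorithms are known for graphs of bounded degree [Luk], for graphs excluding a minor [Pon] and, generalizing both, for graphs excluding a topological minor [GM]. The last two algorithms were accelerated in [GNW] and [Neu2]. Bounded clique-width also suffices [GS].

Belmonte, Otachi and Schweitzer [BOS], building on [Pon], classified the classes with one forbidden induced minor $H$. The problem is polynomial-time solvable if $H$ is complete or an induced subgraph of the gem or of co-$(P_3\cup 2K_1)$. It is GI-complete for every other $H$. Their companion result on clique-width now has an analogue for induced topological minors [BCMNR].

There is a dichotomy for finitely many forbidden subgraphs [OS]. Whether there is one for finitely many forbidden induced subgraphs is an open question [Sch], and some cases with two forbidden graphs are unresolved [BBDJPP].

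*Our results.* We extend the classification of [BOS] by a second parameter. The value $t=\infty$ means that no biclique is forbidden.

**Theorem 1.1.** *Let $H$ be a graph and $t\in\{1,2,\dots\}\cup\{\infty\}$. On $H$-induced-minor-free graphs with no $K_{t,t}$ subgraph, Graph Isomorphism is polynomial-time solvable if $t$ is finite, or $H$ is complete, or $H$ is an induced subgraph of the gem or of co-$(P_3\cup2K_1)$. Otherwise it is GI-complete.*

The case $t=\infty$ is the theorem of [BOS], which we do not reprove. For finite $t$ we prove more.

**Theorem 1.2.** *For every graph $H$ and every integer $t$, Graph Isomorphism is polynomial-time solvable on the graphs that contain neither $K_{t,t}$ as a subgraph nor a subdivision of $H$ as an induced subgraph.*

Theorem 1.2 covers every class with an excluded topological minor. It also covers string graphs with no $K_{t,t}$ subgraph, since string graphs exclude the 1-subdivision of $K_5$ as an induced minor.

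These graphs lie outside the scope of [GM] and [GS], as the Pohoata–Davies graphs show. Take $n$ disjoint paths on $n$ vertices each, and for every $i$ add a vertex adjacent to the $i$-th vertex of each path. This is a string graph without 4-cycles, and it contains a subdivision of $K_m$ whenever $\binom m2\le n$. The clique-width of these graphs is therefore unbounded as well [GW].

The condition on bicliques is best possible in two senses (Lemma 2.5). One cannot forbid a non-bipartite subgraph instead, and one cannot forbid $K_{t,t}$ merely as an induced subgraph.

We also obtain two dichotomies with arbitrarily many forbidden graphs. A *spider forest* is a forest in which each component has at most one vertex of degree at least 3.

**Theorem 1.3.** *Let $\mathcal F$ be a finite family of graphs.*

1. *Suppose that, for some $t$, no $\mathcal F$-free graph has a $K_{t,t}$ subgraph. Then Graph Isomorphism on $\mathcal F$-free graphs is polynomial-time solvable if $\mathcal F$ contains a spider forest, and GI-complete otherwise.*
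2. *Suppose that $\mathcal F$ contains an edgeless graph and a disjoint union of two complete graphs. Then Graph Isomorphism on $\mathcal F$-induced-minor-free graphs is polynomial-time solvable if $\mathcal F$ contains the complement of a spider forest, and GI-complete otherwise.*

We do not obtain a dichotomy for all finite families of forbidden induced minors. The exponents of our running times grow very quickly with $H$ and $t$.

Our approach is closest to [GNW] and [Neu2]. From them we take the idea of closing a vertex under small Weisfeiler–Leman color classes, and from [Neu2] the idea of studying the minimal closures. Both papers rely on closures being attached to the rest of the graph along small separators. This fails for the Pohoata–Davies graphs. We show instead that the closures are nested along a canonical elimination tree.

*Structure of the paper.* Section 2 collects tools and hardness results. Section 3 proves the structure theorem, and Section 4 turns it into an algorithm. Section 5 treats finite families.

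*Notation.* Graphs are finite and simple. A graph is *$\mathcal F$-free* if it has no induced subgraph in $\mathcal F$. Two disjoint vertex sets are *adjacent* if an edge joins them, and *anticomplete* otherwise. The *trace* of a vertex $v$ on a set $A$ is $N(v)\cap A$. A subdivision is *proper* if every edge is subdivided at least once.

Let $\mathcal G(h,t)$ be the class of graphs with no $K_{t,t}$ subgraph and no induced proper subdivision of $K_h$. A proper subdivision of $K_h$ contains an induced subdivision of every graph on at most $h$ vertices. So it suffices to prove Theorem 1.2 for $\mathcal G(h,t)$. We fix $h\ge3$ and $t\ge2$.

## 2 Basic observations

### 2.1 Sparsity

Dvořák [Dvo] proved that the graphs with no induced $K_s$, no induced $K_{s,s}$ and no induced subdivision of a fixed graph form a class of bounded expansion. We use two standard properties of such classes, from [NO] and [RSS] respectively.

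**Theorem 2.1.** *There is an integer $\Delta\ge1$ such that every $G\in\mathcal G(h,2t)$ satisfies the following.*

- **(S1)** *If $G$ has a subgraph obtained from a graph $J$ by subdividing each edge at most five times, then $J$ has average degree at most $\Delta$.*
- **(S2)** *There are at most $\Delta|A|$ distinct traces on any nonempty set $A\subseteq V(G)$.*

We also need the induced Menger theorem for bounded degree.

**Theorem 2.2** ([GKL], [HNST]). *There is an integer $c=c(\Delta)$ such that a graph of maximum degree at most $3\Delta^2$ with $j$ disjoint $A$–$B$ paths has at least $j/c$ pairwise anticomplete $A$–$B$ paths.*

We always take these paths to be induced and to meet $A\cup B$ only in their ends.

### 2.2 Types

Let $G\in\mathcal G(h,t)$, and put $K=t+h(2t+\Delta+1)$ and $k=K+4$. Two tuples of the same length, at most $k$, have the same *type* if they satisfy the same formulas of first-order logic with counting quantifiers and $k$ variables. We write $\operatorname{tp}(\bar a)$ for the type of $\bar a$. Types are invariant under automorphisms, and the Weisfeiler–Leman algorithm computes them in polynomial time [CFI].

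We use two standard facts without further comment.

- If $|\bar a|<k$, the number of vertices $z$ for which $(\bar a,z)$ has a given type depends only on $\operatorname{tp}(\bar a)$.
- A property expressible from types with counting quantifiers and $k$ variables depends only on the type. As variables can be reused, this includes reachability and distance along any union of pair types.

An *$\bar a$-class* is a nonempty set of the form $\{z:\operatorname{tp}(\bar a,z)=\tau\}$. We only use tuples with $|\bar a|\le k-3$. For empty $\bar a$ the classes are called *vertex types*.

**Lemma 2.3.** *Each $\bar a$-class induces a regular graph of degree at most $\Delta$. Let $L,L'$ be adjacent $\bar a$-classes with $|L|\le|L'|$, and let $X$ be the set of traces of the vertices of $L'$ on $L$. Join each vertex of $L'$ to its trace, and each trace to its elements. Then:*

1. *both bipartite graphs are biregular;*
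2. *each trace has at most $\Delta$ elements, and $|X|\ge|L|/\Delta$;*
3. *each vertex of $L$ lies in at most $\Delta^2$ traces.*

*Proof.* Degrees within and between classes are constant on classes. So is the number of vertices of $L'$ that share a trace with a given one. This gives all the regularity claims. The degree bounds follow from (S1), and the traces cover $L$, which gives (2). By (S2) we have $|X|\le\Delta|L|$, and double counting gives (3). ∎

Let $d$ be a constant, to be fixed in Section 3.2. Write $x\to z$ if the $x$-class of $z$ has at most $d$ vertices. The *closure* $\operatorname{cl}(x)$ is the set of vertices reachable from $x$ along $\to$, including $x$. Whether $z\in\operatorname{cl}(x)$ depends only on $\operatorname{tp}(x,z)$. If it does, then $\operatorname{cl}(z)\subseteq\operatorname{cl}(x)$.

### 2.3 Permutation groups

A *$\Gamma_d$-group* is a finite group whose composition factors all embed in $S_d$. This class is closed under subgroups, quotients and direct products. Cosets are represented by generators and one element.

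**Theorem 2.4.** *The following hold for every fixed $d$.*

1. [Luk] *Given a coset of a $\Gamma_d$-permutation group and two sets, the elements of the coset that map the first set onto the second can be computed in polynomial time. Hence so can the intersection of two such cosets.*
2. [BCP] *There is a constant $e$ such that primitive $\Gamma_d$-groups of degree $m$ have order at most $m^e$.*
3. ([Luk]; see [Neu1] for a more general form.) *Consider complete arc-colored digraphs with a root, in which every vertex is reachable from the root along arcs $(y,z)$ whose color occurs on at most $d$ arcs leaving $y$. Their root-preserving automorphism groups are $\Gamma_d$-groups. The root-preserving isomorphisms between two of them can be computed in polynomial time.*

### 2.4 Some intractable cases

**Lemma 2.5.** *Graph Isomorphism is GI-complete on bipartite $P_{10}$-induced-minor-free graphs, and on $K_{2,2}$-induced-minor-free graphs.*

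*Proof.* The second statement is part of the classification in [BOS]. For the first we reduce from graphs $J$ with minimum degree at least 3 and at least five vertices, on which the problem is GI-complete [BC].

Form the bipartite graph on $V(J)\cup E(J)$ in which $v$ is adjacent to $f$ when $v\notin f$. It is connected and $V(J)$ is its smaller side, so it determines $J$.

An induced $P_{10}$ would contain five vertices of $V(J)$ and an element of $E(J)$ adjacent to at most two of them. But each element of $E(J)$ has only two non-neighbors in $V(J)$. Finally, a path is an induced minor only if it is an induced subgraph. ∎

## 3 Graphs without bicliques and induced subdivisions

This section proves the following structure theorem.

**Theorem 3.1.** *There is $d=d(h,t)$ with the following property. If $G\in\mathcal G(h,t)$ and $Y$ is a union of vertex types, then every component $Z$ of $G[Y]$ has a vertex that lies in $\operatorname{cl}(z)$ for all $z\in Z$.*

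### 3.1 Thin families of paths

A *chain* is a sequence $L_1,\dots,L_s$ of distinct $\bar a$-classes in which consecutive classes are adjacent. A *transversal* is a path $z_1\dots z_s$ with $z_i\in L_i$.

A family of disjoint transversals is *thin* if, for any two consecutive classes, the vertices used in the larger class have distinct traces on the smaller one. Ties in size are broken by a fixed rule. By Lemma 2.3, each vertex of a thin family has at most $3\Delta^2$ neighbors on the family in its own class and the two consecutive classes together.

**Lemma 3.2.** *Let all classes of a chain $L_1,\dots,L_s$ have size at least $m$. Suppose a thin family of $j$ transversals links $A\subseteq L_1$ to $B\subseteq L_s$, and let $S\subseteq L_s$ have size $\beta|L_s|$. Then all but a fraction $\beta+2j\Delta/m$ of the vertices $a\in L_1$ have the following property: for some $b\in L_s\setminus S$, a thin family of $j+1$ transversals links $A\cup\{a\}$ to $B\cup\{b\}$.*

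*Proof.* Insert the set of traces between any two consecutive classes, as in Lemma 2.3, and direct all edges towards $L_s$. In this layered digraph all layers have size at least $m/\Delta$, and consecutive layers form biregular graphs. Thin families correspond to families of disjoint directed paths from $L_1$ to $L_s$.

Let $A'$ consist of the vertices of $L_1\setminus A$ that lack the property. There are no $j+1$ disjoint paths from $A\cup A'$ to $B\cup(L_s\setminus S)$. Otherwise an augmenting path would enlarge the given family by one new start in $A'$ and one new end outside $S$. By Menger's theorem, some set of at most $j$ nodes meets all paths between these two sets.

A random directed walk from a uniform vertex of $L_1$ is uniform on every layer. It meets the separator with probability at most $j\Delta/m$, and it ends in $S$ with probability $\beta$. Hence $|A'|/|L_1|\le\beta+j\Delta/m$. Also $|A|/|L_1|\le j/m$. ∎

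Let $T$ be a tree whose nodes are $\bar a$-classes and whose edges join adjacent classes. Suppose some nodes are declared *special*. We require that every other node has degree 2 in $T$, and is adjacent in $G$ to no node of $T$ other than its two neighbors in $T$.

A *segment* is a path of $T$ between two special nodes that has no special inner node. A *copy* of $T$ consists of a vertex $z_L$ in each special class $L$ and, for each segment from $L$ to $L'$, a $z_L$–$z_{L'}$ path whose inner vertices lie in the inner classes of that segment. A copy is a tree, and $z_L$ is one of its leaves if $L$ is a leaf of $T$.

The next lemma is an induced version of the disjoint trees lemma of [GNW], and its first step follows their idea.

**Lemma 3.3.** *For all $\sigma,r$ there is $m$ such that, if $T$ has at most $\sigma$ special nodes and all its classes have size at least $m$, then $G$ contains $r$ pairwise anticomplete copies of $T$.*

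*Proof.* Put $j=c^\sigma(\Delta\sigma+1)r$ and $m=2\Delta\sigma j$. There are fewer than $\sigma$ segments.

*Disjoint copies.* Suppose we have sets $A_L\subseteq L$ of size $i<j$ for the special classes, linked along each segment by a thin family. Root $T$ at a special node. Working upwards, call $a\in L$ *extendable* if, for each segment descending from $L$ to a special node $L'$, some extendable $b\in L'$ admits a thin family of $i+1$ transversals from $A_L\cup\{a\}$ to $A_{L'}\cup\{b\}$.

By Lemma 3.2, the fraction of non-extendable vertices in $L$ is at most $2i\Delta/m$ times the number of segments below $L$. So the root class has an extendable vertex, and we can increase $i$. When $i=j$, the paths form $j$ disjoint copies, because $T$ is a tree.

*Edges along segments.* Process the segments that have inner nodes one at a time. For a segment from $L$ to $L'$, take the graph induced by its current paths and delete the edges between $L$ and $L'$. This graph has maximum degree at most $3\Delta^2$. Theorem 2.2 replaces the paths by anticomplete ones, losing at most a factor $c$ in their number.

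Removing the old paths splits each copy into two parts. Keep the parts that contain ends of new paths, and join them along the new paths. The result is again a family of disjoint copies.

*Remaining edges.* At least $(\Delta\sigma+1)r$ copies remain, and every edge between two of them has both ends in special classes. By (S1), the graph recording which copies are adjacent has average degree at most $\Delta\sigma$. By Turán's theorem it has an independent set of size $r$. ∎

### 3.2 Rays and meetings

Let $m_0\ge t$ satisfy Lemma 3.3 for $\sigma=6(h+1)^2$ and $r=\binom h2$. Define
$$g_0=0,\qquad D_i=5\Delta(\Delta+1)c^2\,9^{g_i+1},\qquad g_{i+1}=g_i+2D_i^2,$$
$$g=g_{2K},\qquad d=m_0g^K+4\Delta g .$$

Suppose that Theorem 3.1 fails for this $d$. For the rest of the section, paths and distances are taken in $G[Y]$.

Call $x\in Y$ *minimal* if no vertex of its component has a closure properly contained in $\operatorname{cl}(x)$. Let $M$ be the set of minimal vertices. The *depth* of a vertex is its distance from $M$, and it depends only on the vertex type. If $x\in M$ and $x\to z$ for some $z$ in the same component, then $\operatorname{cl}(z)=\operatorname{cl}(x)$ and $z\in M$. Thus:

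> (∗) If $x\in M$ and $z\notin M$ lie in the same component, the $x$-class of $z$ has more than $d$ vertices.

The closure of every vertex contains a minimal vertex of its component. So some component contains two minimal vertices with different closures. Choose such vertices $u,v$ at minimum distance $\ell$, and let $u=p_0,\dots,p_\ell=v$ be a shortest path. Then neither $u\to v$ nor $v\to u$.

If $u$ and $v$ were adjacent, Lemma 2.3 applied to their vertex types would give $u\to v$ or $v\to u$. Hence $\ell\ge2$. Moreover $p_j$ has depth $\min(j,\ell-j)$. Otherwise some minimal vertex would be at distance less than $\ell$ from both $u$ and $v$, and would have the same closure as both.

Let $R$ be the union of the vertex types of $u$ and $v$. If $x$ has the type of $u$, the $x$-classes given by $\operatorname{tp}(u,p_j)$ for $1\le j\le\lfloor\ell/2\rfloor$ form a chain, which we call a *ray* of $x$. If $x$ has the type of $v$, the types $\operatorname{tp}(v,p_{\ell-j})$ define a ray of $x$ in the same way. So each $x\in R$ has one or two rays. The $j$-th class of a ray consists of vertices of depth $j$, and $x$ is adjacent to all of the first class.

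Distinct $x,x'\in R$ *meet* if a vertex in the $j$-th class of a ray of $x$ is equal or adjacent to a vertex in the $j'$-th class of a ray of $x'$, for some $j,j'$. The *length* of this meeting is $j+j'$ or $j+j'+1$, respectively. Note that $|j-j'|\le1$, and that $u$ and $v$ meet.

Call $\tau=\operatorname{tp}(x,x')$ *relevant* if $x$ and $x'$ meet and the vertex type of $x'$ is no larger than that of $x$. Let $\lambda(\tau)$ be the minimum length of a meeting of $x$ and $x'$, and let $\delta(\tau)$ be the size of the $x$-class of $x'$. Both numbers depend only on $\tau$. Every pair that meets has a relevant type in at least one of its two orders.

### 3.3 Many types of meetings

**Lemma 3.4.** *Fewer than $2K$ relevant types $\tau$ satisfy $\delta(\tau)\le g$.*

*Proof.* Suppose otherwise. By pigeonhole, there are a vertex $x\in\{u,v\}$, a ray of $x$, and distinct relevant types $\tau_1,\dots,\tau_K$ with $\delta(\tau_i)\le g$, each of which has a meeting that uses this ray. Fix a transversal $P$ of the ray, with first vertex $p$.

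All vertices in a class of the ray have the same type over $x$. So for each $i$ there are a vertex $a_i\in R$ with $\operatorname{tp}(x,a_i)=\tau_i$ and a path $Q_i$ with these properties:

- $Q_i$ is a transversal of an initial part of a ray of $a_i$;
- the last vertex of $Q_i$ lies on $P$ or has a neighbor on $P$.

The $a_i$ are distinct. Let $w_i$ be the first vertex of $Q_i$, and put $\bar a=(x,a_1,\dots,a_K)$.

At most $g^K$ tuples beginning with $x$ have the type of $\bar a$. Let $z$ lie on $P$ or on some $Q_i$. The $x$-class of $z$ is covered by the classes of type $\operatorname{tp}(\bar a,z)$ over these tuples, and those classes all have the same size. By (∗), the $\bar a$-class of $z$ therefore has size at least $d/g^K\ge m_0\ge t$. Since $G$ has no $K_{t,t}$, the vertex $z$ is adjacent to fewer than $t$ of the $a_i$.

Discard the indices $i$ for which $a_i$ is adjacent to $p$. At least $K-t$ remain. Join two remaining indices $i,j$ if one of $a_ia_j$, $w_ia_j$, $w_ja_i$ is an edge. This graph has average degree at most $\Delta+2t$, so it has an independent set of size $h$, say $\{1,\dots,h\}$.

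Thus $a_1,\dots,a_h$ are pairwise non-adjacent. Only vertices of depth 1 on our paths can have neighbors in $M$. Hence $w_i$ is the only neighbor of $a_i$ in $P\cup Q_1\cup\dots\cup Q_h$. Let $W_i$ be the $\bar a$-class of $w_i$.

We now build a tree $T$ of $\bar a$-classes, starting with the path formed by the classes of the vertices of $P$. For $i=1,\dots,h$, follow the classes of $Q_i$, beginning with $W_i$. Stop at the first one that is adjacent to a class already in $T$ other than $W_1,\dots,W_{i-1}$. Add this path of classes to $T$, and attach its last node to such a class.

The choice of $Q_i$ guarantees that we stop. All added classes are new. Indeed, $W_i$ is new because it is adjacent to $a_i$. A later class has depth at least 2, so if it were already in $T$ we would have stopped at its predecessor. Each $W_i$ is a leaf of $T$.

The tree $T$ consists of $h+1$ paths, each with at most one class of each depth. Declare special:

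- all classes of depth at most 2;
- the last class of each path;
- every class of $T$ that is adjacent in $G$ to one of these last classes.

Adjacent classes differ in depth by at most 1, so there are at most $3(h+1)+3(h+1)^2\le6(h+1)^2$ special classes. By the stopping rule, a non-special class is adjacent only to its predecessor and successor on its own path.

Lemma 3.3 gives pairwise anticomplete copies of $T$, one for each pair $\{i,j\}\subseteq\{1,\dots,h\}$. Consider the graph induced by the copy for $\{i,j\}$, delete its vertices in the classes $W_l$ with $l\ne i,j$, and take a shortest path from its vertex in $W_i$ to its vertex in $W_j$. Such a path exists because the deleted vertices are leaves of the copy. These paths and $a_1,\dots,a_h$ induce a proper subdivision of $K_h$, a contradiction. ∎

### 3.4 A single type of meetings

**Lemma 3.5.** *Let $\tau$ be relevant and $0\le i<2K$. Suppose the pairs that have a meeting of length less than $\lambda(\tau)$ can be oriented with all out-degrees at most $g_i$. Then $\delta(\tau)\le2D_i^2$.*

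*Proof.* Write $D=D_i$ and $\lambda=\lambda(\tau)$, and suppose that $\delta(\tau)>2D^2$. Note that $d\ge8\Delta D^2$. Let $\tau=\operatorname{tp}(u_2,u_1)$, and let $U_1,U_2$ be the vertex types of $u_1,u_2$. Then $|U_1|\le|U_2|$.

A shortest meeting gives a walk $u_1=q_0,\dots,q_\lambda=u_2$. Put $s=\lceil\lambda/2\rceil-1$ and $y=q_{s+1}$. The first $s$ inner vertices of the walk follow a ray of $u_1$, and the last $s$ follow a ray of $u_2$ backwards. If $\lambda$ is even, $y$ has depth $s+1$. If $\lambda$ is odd, $y=q_{\lambda-s}$ has depth $s\ge1$.

For $x\in U_1$, let $\Sigma_1(x)$ be the chain of $x$-classes given by $\operatorname{tp}(u_1,q_1),\dots,\operatorname{tp}(u_1,y)$. For $x\in U_2$, let $\Sigma_2(x)$ be the chain given by $\operatorname{tp}(u_2,q_{\lambda-1}),\dots,\operatorname{tp}(u_2,y)$.

The classes of each chain are distinct. This follows from their depths, except for the last two classes of $\Sigma_1(x)$ when $\lambda$ is odd, whose equality would give a meeting of length $2s<\lambda$. By (∗), all these classes have size greater than $d$.

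A *connector* is a triple $(x_1,z,x_2)$ of type $\operatorname{tp}(u_1,y,u_2)$. We call $x_1,x_2$ its first and second *root*, and $z$ its *middle*. A set of connectors is *admissible* if:

- no two of them have the same pair $(x_1,x_2)$;
- for $j\in\{1,2\}$ and $x\in U_j$, the middles of the connectors with $j$-th root $x$ are distinct, and they are the last vertices of a thin family of transversals of $\Sigma_j(x)$.

*Step 1: many connectors.* We construct an admissible set with $\lceil|U_1|/2\rceil$ second roots, each lying in $D$ connectors. Suppose fewer than $|U_1|/2$ second roots have been chosen, so that there are $N\le D|U_1|/2$ connectors so far.

Pick $x_2\in U_2$ uniformly, and then pick $D$ connectors with second root $x_2$ independently and uniformly. Each of them is uniform among all connectors. We bound the probabilities of the possible failures, applying Lemma 3.2 to the reversed chains with $S=\emptyset$.

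- The vertex $x_2$ was chosen before with probability less than $1/2$.
- Two new connectors have the same first root with probability at most $\binom D2/\delta(\tau)<1/4$.
- Given $x_2$, the new middles are independent and uniform in the last class of $\Sigma_2(x_2)$. They violate admissibility at $x_2$ with probability at most $\sum_{j<D}2j\Delta/d\le D^2\Delta/d\le1/8$.
- The first root of a new connector is uniform in $U_1$, so on average it is the first root of $N/|U_1|\le D/2$ old connectors. Given this root, the middle is uniform in its class. It cannot be added at that root with probability at most $D\Delta/d$. Over the $D$ new connectors this sums to at most $1/8$.

The total is less than 1, so the set can be extended. We obtain at least $D|U_1|/2$ connectors, on at most $2|U_1|$ roots.

*Step 2: separating the roots.* Label each vertex of $R$ independently and uniformly with 0, 1 or 2. Keep a connector $(x_1,z,x_2)$ if $x_1$ has label 1, $x_2$ has label 2, and all out-neighbors of $x_1$ and $x_2$ in the given orientation have label 0.

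The vertices $x_1,x_2$ are distinct and have no meeting shorter than $\lambda$. So each connector is kept with probability at least $9^{-g_i-1}$. Fix a labeling that keeps at least this fraction. Now no vertex is both a first and a second root, and no two roots have a meeting shorter than $\lambda$.

*Step 3: induced legs.* Each connector has one transversal at each of its roots. Call the part of this transversal in the first $s$ classes a *leg*. Legs at different roots are disjoint, and no edge between them has an end of depth less than $s$. Either event would give a meeting of length at most $2s<\lambda$.

If $s\ge3$, apply Theorem 2.2 at each first root to the graph induced by its legs, from the first class to the $s$-th. Each new leg ends at the last vertex of an old leg, and we keep the corresponding connector. Then do the same at each second root. In all cases, the number $N'$ of remaining connectors satisfies
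$$N'\ \ge\ \frac{D|U_1|}{2c^2\,9^{g_i+1}}\ >\ 2\Delta(\Delta+1)|U_1|. \tag{1}$$

*Step 4: counting.* Consider the subgraph of $G$ induced by the remaining roots, legs and middles. An inner vertex of a leg has depth between 2 and $s-1$. It is adjacent to no root and to no middle of depth $s+1$, and every middle of depth $s$ lies on a leg. By Step 3 it therefore has degree 2 in this subgraph.

Replace each leg that has inner vertices by an edge, and call the result $G'$. A subdivision of $G'$ is an induced subgraph of $G$, so $G'$ has no induced proper subdivision of $K_h$. The new edges form a matching, so $G'$ has no $K_{2t,2t}$. Hence $G'\in\mathcal G(h,2t)$, and (S1) applies to $G'$.

Let $n_0\le2|U_1|$ be the number of roots and $n_1$ the number of distinct middles. Choose one connector for each middle. In $G'$ these connectors give internally disjoint paths between distinct pairs of roots, each with at most five inner vertices. So $n_1\le\Delta n_0$.

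Next take, for every connector, the path in $G'$ from its first root to its middle. These paths are internally disjoint, their interiors avoid all roots and middles, and they join distinct pairs. So
$$N'\le\Delta(n_0+n_1)\le2\Delta(\Delta+1)|U_1|,$$
which contradicts (1). ∎

*Proof of Theorem 3.1.* List the relevant types as $\tau_1,\tau_2,\dots$ in order of non-decreasing $\lambda$. We claim that $\delta(\tau_{i+1})\le2D_i^2$ whenever $i<2K$ and $\tau_{i+1}$ exists.

A pair with a meeting shorter than $\lambda(\tau_{i+1})$ has, in some order, one of the types $\tau_1,\dots,\tau_i$. Orient it in that order. By induction, all out-degrees are at most $\delta(\tau_1)+\dots+\delta(\tau_i)\le g_i$. Lemma 3.5 now proves the claim.

Since $2D_i^2\le g$, Lemma 3.4 shows that the list has fewer than $2K$ entries. Thus every relevant type has $\delta(\tau)\le g\le d$. As $u$ and $v$ meet, we get $u\to v$ or $v\to u$, a contradiction. ∎

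## 4 The isomorphism test

### 4.1 Sets of labels

A *label* on a set $B$ consists of a color and a set $\Lambda=\{\rho\circ\gamma:\gamma\in\Theta\}$, where $\rho\colon B\to\{1,\dots,|B|\}$ is a bijection and $\Theta\le\operatorname{Sym}(B)$ is a $\Gamma_d$-group. A bijection $\varphi\colon B\to B'$ maps this label to $\Lambda\circ\varphi^{-1}$, with the same color.

The following lemma is a variant of Miller's hypergraph algorithm [Mil]. Sets of such cosets are treated more generally in [SW]. We include a proof of the form we need.

**Lemma 4.1.** *Fix $d$. Given a coset of bijections $B\to B'$ of a $\Gamma_d$-group $\Gamma$, and sets $\mathcal A,\mathcal A'$ of labels on $B$ and $B'$, the elements of the coset that map $\mathcal A$ onto $\mathcal A'$ can be computed in polynomial time.*

*Proof.* We may assume that $B'=B$ and that the coset is $\Gamma$. Let $n=|B|$. The permutations mapping one given label to another form either the empty set or a computable coset of a $\Gamma_d$-group. By Theorem 2.4(1), we can thus test whether two labels lie in the same orbit of a given subgroup of $\Gamma$.

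We first order $B$ so that every initial segment has at most $n^e$ images under $\Gamma$. If $\Gamma$ is intransitive, list the orbits one after another and order each recursively. If $\Gamma$ is transitive and $n>1$, take a system of $m>1$ blocks on which it acts primitively. The kernel of this action has index at most $m^e$. List the blocks one after another, and order each recursively for the action of the kernel on it. An initial segment then has at most $m^e(n/m)^e=n^e$ images.

Let $\mathcal P_j$ be the set of images of the initial segment of size $j$. Write $\Gamma_{(P)}$ for the pointwise stabilizer of $P$. Let $\mathcal D_j(\mathcal A)$ consist of the pairs $(P,O)$ where $P\in\mathcal P_j$ and $O$ is the $\Gamma_{(P)}$-orbit of a member of $\mathcal A$. Orbits are stored by representatives.

Let $C_j$ be the set of elements of $\Gamma$ that map $\mathcal D_j(\mathcal A)$ onto $\mathcal D_j(\mathcal A')$. Then $C_0$ is $\Gamma$ or empty, $C_j\subseteq C_{j-1}$, and $C_n$ is the desired set.

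To pass from $C_{j-1}$ to $C_j$, let $\mathcal E_j(\mathcal A)$ consist of the pairs $(P,O)$ where $P\in\mathcal P_j$, $O$ is a $\Gamma_{(P)}$-orbit, and some $(P',O')\in\mathcal D_{j-1}(\mathcal A)$ has $P'\subset P$ and $O\subseteq O'$. Since $\Gamma_{(P)}$ has index at most $n$ in $\Gamma_{(P')}$, this set can be listed in polynomial time. It contains $\mathcal D_j(\mathcal A)$, and each element of $C_{j-1}$ maps it onto $\mathcal E_j(\mathcal A')$. Applying Theorem 2.4(1) to the action on these explicit sets yields $C_j$. ∎

### 4.2 Proof of Theorem 1.2

It suffices to compare connected graphs $G_1,G_2\in\mathcal G(h,t)$. Their disjoint union $G$ also lies in $\mathcal G(h,t)$. We compute the types and closures of $G$.

*The decomposition.* Put $Y_0=V(G)$. The components of $G[Y_i]$ are the *pieces of level $i$*. The *core* of a piece $Z$ is the set of its vertices that lie in $\operatorname{cl}(z)$ for all $z\in Z$. We obtain $Y_{i+1}$ from $Y_i$ by removing these cores. Each $Y_i$ is a union of vertex types, so by Theorem 3.1 every core is nonempty.

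The *children* of $Z$ are the pieces of the next level contained in $Z$. The cores partition $V(G)$. Every edge lies within a core, or joins the core of a piece to the core of one of its ancestors.

All vertices in the core of $Z$ have the same closure, which we denote by $\operatorname{cl}(Z)$. It contains the core of $Z$, and $\operatorname{cl}(Z)\subseteq\operatorname{cl}(W)$ for every child $W$ of $Z$.

*Good bijections.* Let $Z,Z'$ be pieces of the same level. Recursively, call a bijection $\varphi\colon\operatorname{cl}(Z)\to\operatorname{cl}(Z')$ *good* if:

- it preserves the types of pairs and maps core onto core;
- the children of $Z$ can be matched bijectively to those of $Z'$ so that, for each matched pair $W,W'$, the map $\varphi$ extends to a good bijection $\operatorname{cl}(W)\to\operatorname{cl}(W')$.

Good bijections are closed under composition and inverses.

We claim that $G_1\cong G_2$ if and only if there is a good bijection between the two pieces of level 0. An isomorphism yields an automorphism of $G$ that exchanges these pieces, and its restrictions are good.

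Conversely, starting from a good bijection, choose matchings and good extensions $\varphi_Z$ for all pieces $Z$ of $G_1$ from the top down. Set $f(x)=\varphi_Z(x)$ for $x$ in the core of $Z$. Then $f$ is a bijection $V(G_1)\to V(G_2)$. On the cores of $Z$ and its ancestors it agrees with $\varphi_Z$, so it preserves adjacency and non-adjacency there. Neither graph has edges between cores of incomparable pieces. Hence $f$ is an isomorphism.

*The computation.* For $x,x'$ in the cores of pieces $Z,Z'$ of the same level, let $\operatorname{Good}(x,x')$ be the set of good bijections that send $x$ to $x'$. We compute these sets in order of decreasing level.

Color the pairs of $\operatorname{cl}(x)$ and $\operatorname{cl}(x')$ by their types. By Theorem 2.4(3), the type-preserving bijections sending $x$ to $x'$ form the empty set or a coset $C$ of a $\Gamma_d$-group, and we can compute it. These bijections map core onto core, because membership of $z$ in the core of $Z$ depends only on $\operatorname{tp}(x,z)$.

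Call $y$ a *successor* of $Z$ if it lies in the core of a child of $Z$. On the next level, the relation $\operatorname{Good}(y,y')\ne\emptyset$ is an equivalence relation that we have already computed. Choose a representative $y_0$ of each class, and number the set $\operatorname{cl}(Z_0)$, where $Z_0$ is the piece of which $y_0$ is a successor.

Let $y$ be a successor of $Z$ with representative $y_0$. Membership of $z$ in $\operatorname{cl}(Z)$ depends only on $\operatorname{tp}(y,z)$. So the maps in $\operatorname{Good}(y,y_0)$ send $\operatorname{cl}(Z)$ onto $\operatorname{cl}(Z_0)$. Their restrictions, composed with the numbering, form a label on $\operatorname{cl}(Z)$, to which we give the color $y_0$.

By closure under composition and inverses, $\varphi\in C$ maps the label of $y$ to the label of a successor $y'$ of $Z'$ if and only if $\varphi$ extends to a member of $\operatorname{Good}(y,y')$.

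We claim that $\varphi\in C$ is good if and only if it maps the multiset of labels of the successors of $Z$ onto that of $Z'$. The forward direction is immediate. For the converse, put two children of $Z$ in the same group if the identity on $\operatorname{cl}(Z)$ extends to a good bijection between their closures. Group the children of $Z'$ in the same way.

If the multisets correspond, then extendability of $\varphi$ matches these groups bijectively, and matched groups contain equally many successors. All cores in two matched groups have the same size. So the two groups contain equally many children, and $\varphi$ is good.

After recording multiplicities in the colors, Lemma 4.1 computes $\operatorname{Good}(x,x')$ from $C$. There are at most $|V(G)|^2$ pairs $(x,x')$, so the total running time is polynomial. This proves Theorem 1.2. ∎

A graph with an induced subdivision of $H$ has $H$ as an induced minor. Hence Theorem 1.2 and [BOS] together give Theorem 1.1.

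## 5 Finitely many forbidden graphs

*Proof of Theorem 1.3.* Every subdivision of a spider forest $F$ contains $F$ as an induced subgraph. So $F$-free graphs have no induced subdivision of $F$, and Theorem 1.2 gives the tractable case of (1).

In the tractable case of (2), the complements of the graphs in the class exclude a spider forest, a complete graph and a complete bipartite graph as induced subgraphs. By Ramsey's theorem they have no $K_{t,t}$ subgraph for some fixed $t$. Theorem 1.2 therefore applies to the complements.

For hardness, let $p$ be the largest order of a graph in $\mathcal F$. Given a graph $J$ of minimum degree at least 3, subdivide each edge $p$ times to obtain $J^*$. The graph $J^*$ determines $J$ up to isomorphism, and every subgraph of $J^*$ on at most $p$ vertices is a spider forest. If $\mathcal F$ contains no spider forest, then $J^*$ is $\mathcal F$-free, which completes (1).

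Finally, suppose that $H\in\mathcal F$ is an induced minor of the complement of $J^*$. Choose one vertex from each branch set. Vertices chosen from non-adjacent branch sets are adjacent in $J^*$. So the complement of $H$ is a subgraph of $J^*$, and hence a spider forest. If $\mathcal F$ has no such member, the complements of the graphs $J^*$ are all $\mathcal F$-induced-minor-free. This completes (2). ∎
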